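\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tnabla}{\widetilde{\nabla}}

\begin{document}

\title{Support varieties of Demazure modules and orbital varieties}
\author{Claude}
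\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Nakano computed the support varieties of Demazure modules over the first Frobenius kernel $B_1$ of a Borel subgroup in types $A_1$ and $A_2$. They asked whether these varieties are always unions of closures of orbital varieties. We prove that they are, for every root system and every Demazure module, when $p>h^3$, where $h$ is the Coxeter number. We also show that the answer is negative in type $G_2$ when $p=2$. For all odd $p$ we give upper and lower bounds in terms of the Bruhat order, and these determine the support varieties of a family of Demazure modules in every type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Let $B$ be a Borel subgroup, $\fu$ the Lie algebra of its unipotent radical, $W$ the Weyl group and $h$ the Coxeter number. For $w\in W$ and a dominant weight $\lambda$, the Demazure module $H^0(w,\lambda)$ is the space of sections of the line bundle $\mathcal L(\lambda)$ over the Schubert variety $X(w)$. Its support variety $\V_{B_1}(H^0(w,\lambda))$ is a closed, conical, $B$-stable subvariety of $\fu$.

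An \emph{orbital variety} is an irreducible component of the intersection of $\fu$ with a nilpotent $G$-orbit. For $y\in W$ put
\[ V_y=\overline{B\cdot(\fu\cap \dot y\cdot\fu)} .\]
When $p$ is good, the $V_y$ are exactly the closures of the orbital varieties (\cite{St}, \cite[\S10]{Jan2}). They are finite in number, whereas $B$ has infinitely many orbits on $\fu$ in general.

\subsection{}
For the long element $w_0$, the module $H^0(w_0,\lambda)=H^0(\lambda)$ is a $G$-module. Its support variety was found by Nakano, Parshall and Vella \cite{NPV} for good primes, and in \cite{UGA} for bad primes. Jones and Nakano \cite{JN} took up Parshall's problem of treating arbitrary $w$. They settled types $A_1$ and $A_2$, the $p$-regular weights, and certain cases which reduce to \cite{NPV}. In \cite[\S5.1]{JN} they asked whether the support variety of every Demazure module is a union of closures of orbital varieties. We know of no later work on this question.

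Our main result, Theorem \ref{thm:main}, answers it in all types once $p$ is large.

\medskip
\noindent{\it If $p>h^3$, then for all $w\in W$ and all dominant $\lambda$, every irreducible component of $\V_{B_1}(H^0(w,\lambda))$ is the closure of an orbital variety.}
\medskip

\noindent In fact the same holds for all associated primes of the cohomology modules which define the support variety. Some restriction on $p$ is necessary, because the statement fails for $G_2$ when $p=2$ (Proposition \ref{prop:G2}).

We also obtain information on which orbital varieties occur. Let $\Phi_{\lambda,p}$ be the set of positive roots $\gamma$ with $p\mid\langle\lambda+\rho,\gamma^\vee\rangle$. For odd $p$, Theorem \ref{thm:bounds} bounds $\V_{B_1}(H^0(w,\lambda))$ from both sides by explicit unions of the $V_y$. Suppose that $\Phi_{\lambda,p}$ is the set of positive roots spanned by a set $I$ of simple roots, and that $w$ is longest in $wW_I$. Then the bounds agree, and
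\[ \V_{B_1}(H^0(w,\lambda))=\bigcup_{y\le w,\ y\text{ longest in }yW_I}V_y .\]

We do not claim that the bound $h^3$ is optimal, and we have not been able to decide whether the main result holds for all good primes. Nor do we give a closed formula for every pair $(w,\lambda)$.

\subsection{}
For $p>h$, the $B_1$-cohomology of a $B$-module is a $B$-equivariant module over $k[\fu]$. We show that for a Demazure module, twisted by any character, it lies in a small abelian subcategory whose objects have only orbital associated primes. The model is Joseph's theorem that the associated variety of a highest weight module is a union of closures of orbital varieties \cite{Jo}.

The subcategory is built from exceptional objects $\nabla(A,\mu)$ attached to an alcove $A$ and a weight $\mu$. For one choice of $A$ these are Bezrukavnikov's costandard exotic sheaves \cite{Bez}, which were shown to be coherent sheaves in \cite{ARd,MR}. Our construction follows the method of those papers, and the idea of varying the alcove comes from \cite{BM}. The main geometric input is the Cohen--Macaulay theorem of Bezrukavnikov and Riche \cite{BR}. The comparison between $B$-modules and sheaves on the Springer resolution goes back to \cite{ABG,AR}. We need only a small part of it, which we prove directly by an obstruction argument of the kind used in \cite{BKS}.

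Section 2 fixes notation and collects some facts on $B$-cohomology. The upper and lower bounds are proved in Section 3. Section 4 constructs the abelian subcategories, and Section 5 proves the main theorem. The counterexample is in Section 6.

\section{Preliminaries}

\subsection{Notation}
We follow \cite{Jan}. Let $T\subset B=TU$ be a maximal torus, $\Phi$ the root system and $\Delta$ the set of simple roots. The roots of $B$ are $-\Phi^+$. A weight $\nu\in X(T)$ also denotes the corresponding one-dimensional $B$-module. For $I\subseteq\Delta$, let $P_I=L_IU_I$ be the parabolic subgroup containing $B$ and put $\fu_I=\operatorname{Lie}U_I$. We write $P_\alpha$ and $\fu_\alpha$ when $I=\{\alpha\}$.

Let $\mathbb E=X(T)\otimes\mathbb R$, with a $W$-invariant inner product $(\ ,\ )$ and norm $|\cdot|$. For $x,x'\in\mathbb E$, write $x\le x'$ if $x'-x$ is a nonnegative real combination of simple roots, and let $x^+$ be the dominant element of $Wx$. Then $x\le x^+$ and $(x+x')^+\le x^++x'^+$. Moreover $x$ lies in the convex hull $\conv(Wx')$ if and only if $x^+\le x'^+$.

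If $H$ is a closed subgroup of $G$ defined over $\mathbb F_p$, we identify $\V_{H_1}(M)$ with the set consisting of $0$ and those $x\in\operatorname{Lie}H$ with $x^{[p]}=0$ over which $M$ is not free \cite{FP2}. The Frobenius twist implicit in this identification does not affect the varieties $V_y$, which are defined over $\mathbb F_p$.

\subsection{Demazure Modules}
For $\alpha\in\Delta$ let $D_\alpha=R\ind_B^{P_\alpha}$, regarded as an endofunctor of the bounded derived category $D^b(B)$ of finite dimensional $B$-modules. Let $\lambda$ be dominant and let $w=s_{\beta_1}\cdots s_{\beta_n}$ be a reduced expression. Then $H^0(w,\lambda)\cong D_{\beta_1}\cdots D_{\beta_n}(\lambda)$, and this module is a quotient of $H^0(\lambda)$ \cite[II.14]{Jan}. By \cite[II.4.10--11]{Jan}, $H^\bullet(B,\xi)$ is finite dimensional for every weight $\xi$, and
\begin{equation}\label{eq:Bcoh}
H^\bullet(B,k)=k,\qquad H^\bullet(B,\xi)=0\ \text{ unless }-\xi\in\mathbb N\Phi^+ .
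\end{equation}
Part (a) of the next lemma is familiar from the work of Polo \cite{Po} and van der Kallen \cite{vdK}.

\begin{lem}\label{lem:ext}
Let $\lambda$ be dominant and $\nu\in X(T)$.
\begin{itemize}
\item[(a)] If $\Ext_B^\bullet(\nu,H^0(w,\lambda))\ne0$, then $\lambda\le\nu^+$.
\item[(b)] If $\Ext_B^\bullet(\nu,H^0(\lambda))\ne0$, then $\lambda+\rho\le(\nu-\rho)^+$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $C,C'\in D^b(B)$, both $H^\bullet(B,C\otimes D_\alpha C')$ and $H^\bullet(B,D_\alpha C\otimes C')$ are isomorphic to $H^\bullet(P_\alpha,D_\alpha C\otimes D_\alpha C')$. So the group in question is $H^\bullet(B,D_{\beta_n}\cdots D_{\beta_1}(-\nu)\otimes\lambda)$. The weights of the cohomology of $D_\alpha(\xi)$ lie on the segment from $\xi$ to $s_\alpha\xi$. Hence $H^\bullet(B,\lambda-\xi)\neq0$ for some $\xi\in\conv(W\nu)$, and \eqref{eq:Bcoh} gives $\lambda\le\xi\le\nu^+$.

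(b) The group is $H^\bullet(G,R\ind_B^G(-\nu)\otimes H^0(\lambda))$. So some composition factor $L(\xi)$ of some $R^i\ind_B^G(-\nu)$ has $\Ext^\bullet_G(L(\xi)^*,H^0(\lambda))\neq 0$. By \cite[II.6.13, II.6.20]{Jan}, $\xi+\rho\le(\rho-\nu)^+$ and $\lambda\le-w_0\xi$. The claim follows.
\end{proof}

\subsection{Lie Algebra Cohomology}
Let $p$ be odd. Let $N\subseteq U$ be a product of root subgroups which is a subgroup, and let $\fn$ be its Lie algebra. For a $TN$-module $M$ there is a natural $T$-equivariant spectral sequence of $S^\bullet(\fn^*)^{(1)}$-modules
\begin{equation}\label{eq:FP}
E_2^{2i,j}=S^i(\fn^*)^{(1)}\otimes H^j(\fn,M)\ \Rightarrow\ H^{2i+j}(N_1,M)
\end{equation}
(\cite{FP1}, \cite[I.9.20]{Jan}). Its edge map is the natural map $H^j(N_1,M)\to H^j(\fn,M)$. It arises from a filtered cochain complex which depends exactly on $M$, so it also exists for bounded complexes of modules.

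The weights of $\bigwedge^\bullet\fu^*$ lie in $\rho+\conv(W\rho)$, and each weight $\rho+y\rho$ has multiplicity one.

\begin{lem}\label{lem:min}
Let $C\in D^b(B)$ and let $\nu$ be a weight of $H^\bullet(\fu,C)$. Suppose that no $\nu-p\beta$ with $0\ne\beta\in\mathbb N\Phi^+$ is a weight of $H^\bullet(\fu,C)$. Then $\Ext_B^\bullet(\nu,C)\ne0$.
\end{lem}

\begin{proof}
By \eqref{eq:FP}, $H^\bullet(U_1,C)$ has the weight $\nu$ and none of the weights $\nu-p\beta$. So $H^\bullet(B_1,C\otimes(-\nu))^{(-1)}$ has the weight $0$ and none of the weights $-\beta$. By \eqref{eq:Bcoh}, the Lyndon--Hochschild--Serre spectral sequence for $B_1\subset B$ collapses to this zero weight space.
\end{proof}

\section{Upper and Lower Bounds}

\subsection{}
For $w\in W$ and $\Psi\subseteq\Phi^+$, let $V(w,\Psi)$ be the union of the $V_y$ over all $y\le w$ with $y(\Psi)\subseteq-\Phi^+$.

\begin{thm}\label{thm:bounds}
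Let $p$ be odd, $\lambda$ dominant and $w\in W$. Put $I=\{\alpha\in\Delta\cap\Phi_{\lambda,p}: ws_\alpha<w\}$. Then
\[ V(w,\Phi_{\lambda,p})\ \subseteq\ \V_{B_1}(H^0(w,\lambda))\ \subseteq\ V(w,I).\]
If $\Phi_{\lambda,p}=\Phi_I^+$, both inclusions are equalities.
\end{thm}

\begin{proof}
Put $M=H^0(w,\lambda)$. The last assertion follows from the first, since $V(w,\Phi_I^+)=V(w,I)$.

\emph{The upper bound.} Write $w=w'w_I$, where $w_I$ is the long element of $W_I$ and the lengths add. Let $E=\ind_B^{P_I}\lambda$. The group $U_I$ acts trivially on $E$. Over the derived group of $L_I$, the module $E$ is the Steinberg module tensored with a Frobenius twist \cite[II.3.19]{Jan}. Hence $\V_{B_1}(E)\subseteq\fu_I$.

By \cite[Theorem 3.3.1]{JN}, $\V_{B_1}(D_\alpha M')\subseteq P_\alpha\cdot\V_{B_1}(M')$ whenever $M'$ and $D_\alpha M'$ are both modules. Applying this along a reduced expression for $w'$ gives
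\[ \V_{B_1}(M)\subseteq\bigcup_{z\le w'}B\cdot(\fu\cap\dot z\cdot\fu_I).\]
If $y$ is the longest element of $zW_I$, then $y\le w$, $y(I)\subseteq-\Phi^+$ and $\dot z\cdot\fu_I\subseteq\dot y\cdot\fu$. This proves the upper bound.

\emph{The lower bound.} Let $y\le w$ with $y(\Phi_{\lambda,p})\subseteq-\Phi^+$. Put $N=U\cap\dot yU\dot y^{-1}$, $\fn=\operatorname{Lie}N$ and $d=\dim\fn$. The line $\bigwedge^d\fn^*$ has weight $\rho+y\rho$. Set $\nu_y=\rho+y(\lambda+\rho)$.

All weights of $\bigwedge^\bullet\fu^*\otimes H^0(\lambda)$ lie in $\rho+\conv(W(\lambda+\rho))$, and the $\nu_y$-weight space is a line in degree $d$. It therefore gives a class $\zeta\in H^d(\fu,H^0(\lambda))$. Evaluation at the point $\dot yB\in X(w)$ gives $N$-homomorphisms
\[ H^0(\lambda)\to M\to k\]
whose composite is nonzero on the $y\lambda$-weight space. So the image of $\zeta$ in $H^d(\fn,k)=\bigwedge^d\fn^*$ is nonzero.

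We claim that $\zeta$ is a permanent cycle in \eqref{eq:FP} for $U_1$. If not, $H^\bullet(\fu,H^0(\lambda))$ has a weight $\nu=\nu_y-p\beta$ with $0\ne\beta\in\mathbb N\Phi^+$. Choose $\beta$ maximal. Lemmas \ref{lem:min} and \ref{lem:ext}(b) give $(\nu-\rho)^+\ge\lambda+\rho$, and the opposite inequality was noted above. Thus $\nu-\rho=yu(\lambda+\rho)$ for some $u\in W$, and $u(\lambda+\rho)\equiv\lambda+\rho$ modulo $p\mathbb Z\Phi$.

Stabilizers in $W\ltimes p\mathbb Z\Phi$ are generated by reflections. So $u$ lies in the Weyl group of the subsystem $\pm\Phi_{\lambda,p}$, and $u(\lambda+\rho)\in\lambda+\rho-\mathbb N\Phi_{\lambda,p}$. Applying $y$ gives $\nu\ge\nu_y$, a contradiction. This proves the claim.

Lift $\zeta$ to $H^d(U_1,H^0(\lambda))$, and let $\zeta_M\in H^d(N_1,M)$ and $\zeta_k\in H^d(N_1,k)$ be the images of the lift. In \eqref{eq:FP} for $H^\bullet(N_1,k)$, the row $j=d$ is the top row, so it receives no differentials. This row is free of rank one over $S^\bullet(\fn^*)^{(1)}$, and $\zeta_k$ maps to a generator. Hence $\zeta_k$, and therefore $\zeta_M$, has zero annihilator in $S^\bullet(\fn^*)^{(1)}$. It follows that $\V_{N_1}(M)=\fn$. Since $\V_{B_1}(M)$ is closed and $B$-stable, it contains $V_y$.
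\end{proof}

\subsection{}
When $\Phi_{\lambda,p}$ is empty, the theorem gives $\V_{B_1}(H^0(w,\lambda))=\fu$, as in \cite[Proposition 4.3.1]{JN}.

\begin{example}
Let $G=SL(3)$, $\Delta=\{\alpha,\beta\}$, $w=s_\alpha s_\beta$ and $\Phi_{\lambda,p}=\{\beta\}$. The elements $y$ which contribute are $s_\beta$ and $s_\alpha s_\beta$. So the support variety is $\fu_\beta\cup\fu_\alpha$, in agreement with \cite[Theorem 6.1.1]{JN}.
\end{example}

For fixed $\lambda$ with $\Phi_{\lambda,p}=\Phi_I^+$, the theorem shows that the support varieties increase along the Bruhat order on longest coset representatives. In \cite[Theorem 4.1.1]{JN} the $G$-saturations are stated to decrease along the Bruhat order on all of $W$. The proof there treats $w_2=s_\alpha w_1$, and it establishes that statement for the left weak order only. For $SL(3)$, $p\ge3$ and $\lambda=(p-1,1)$, the module $H^0(s_\alpha,\lambda)$ has support $\fu_\alpha$, while $H^0(s_\alpha s_\beta,\lambda)$ has dimension $2p+1$ and hence support $\fu$. We make no use of that theorem.

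\section{Equivariant Modules over $k[\fu]$}

In this section and the next we assume that $p>h$.

\subsection{Triangular Generation}\label{sub:tri}
Consider a $k$-linear triangulated category, possibly with a grading shift, generated by objects $O(\mu)$ for $\mu\in X(T)$. We write $\Hom^i$ for morphisms of cohomological degree $i$, summed over all grading shifts, and $\Hom^\bullet=\bigoplus_i\Hom^i$. Generated subcategories are understood to be closed under all shifts. Assume the following.
\begin{itemize}
\item The space $\Hom^\bullet(O(\nu),O(\mu))$ is finite dimensional. It is zero unless $\nu-\mu\in\mathbb N\Phi^+$, and it is $k$ if $\nu=\mu$.
\item There are cohomological functors $L_\nu$, with values in graded vector spaces, such that $L_\nu(O(\nu))=k$ and $L_\nu(O(\mu))=0$ for $\mu\ne\nu$.
\end{itemize}

\begin{lem}\label{lem:tri}
\begin{itemize}
\item[(a)] Each object $F$ is an iterated extension of shifts of the $O(\nu)$, in which $O(\nu)$ occurs $\dim L_\nu(F)$ times.
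\item[(b)] If $\nu$ is minimal for $\le$ with $L_\nu(F)\neq0$, then $\Hom^\bullet(O(\nu),F)\cong L_\nu(F)$.
\item[(c)] Let $\Xi$ be a finite set of weights with a partial order $\preceq$. For $\mu\in\Xi$, let $F_\mu$ be an object such that $\dim L_\mu(F_\mu)=1$, and $L_\nu(F_\mu)=0$ unless $\nu\in\Xi$ and $\nu\preceq\mu$. Then the $F_\mu$ generate the same triangulated subcategory as the $O(\mu)$, $\mu\in\Xi$.
\end{itemize}
\end{lem}

\begin{proof}
Any finite set of the $O(\nu)$, ordered compatibly with $\le$, is an exceptional sequence. So $F$ has a finite filtration with one layer $E_\nu\otimes O(\nu)$ for each $\nu$, where $E_\nu$ is a graded vector space. Applying $L_\nu$ gives $E_\nu=L_\nu(F)$, which proves (a). In (b), both functors vanish on all other layers. Part (c) follows from (a) by induction along $\preceq$.
\end{proof}

\subsection{Braid Functors}
Let $R=k[\fu]$, graded with $\fu^*$ in degree $2$. Let $\mathcal C$ be the category of finitely generated graded $B$-equivariant $R$-modules, and put $\sD=D^b(\mathcal C)$. Set
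\[ \OO(\mu)=R\otimes\mu,\qquad L_\nu(F)=\Tor^R_\bullet(k,F)_\nu .\]
We have $\Hom^\bullet(\OO(\nu),F)=H^\bullet(B,F\otimes(-\nu))$. By \eqref{eq:Bcoh} and the syzygy theorem, the assumptions of \ref{sub:tri} hold. In the rest of this section, isomorphisms and triangles are written up to grading shifts of their terms.

Call $F\in\mathcal C$ \emph{orbital} if each of its associated primes is the ideal of some $V_y$. Let $\sD^{\rm orb}$ be the class of complexes which have no cohomology in negative degrees and whose $H^0$ is orbital. It is closed under extensions, under $[-1]$, and under tensoring with characters.

Identify $\mathcal C$ with the category of $G\times\mathbb G_m$-equivariant coherent sheaves on $\tN=G\times^B\fu$. For $\alpha\in\Delta$, let $Y_\alpha\subset\tN\times\tN$ be the fibre square of $G\times^B\fu_\alpha$ over $G\times^{P_\alpha}\fu_\alpha$. Let $Z_\alpha$ be the union of $Y_\alpha$ and the diagonal. We use the following two results.

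\begin{itemize}
\item[(B1)] (\cite[Proposition 1.10.3]{BR}, \cite[\S3.1]{MR}.) The kernel $\OO_{Z_\alpha}$ defines an autoequivalence $T_\alpha$ of $\sD$, whose inverse has kernel $\OO_{Z_\alpha}(-\rho,\rho-\alpha)$. There are short exact sequences
\begin{gather*}
\OO_{Y_\alpha}(-\rho,\rho-\alpha)\hookrightarrow\OO_{Z_\alpha}\twoheadrightarrow\OO_{\rm diag},\\
\OO_{\rm diag}\hookrightarrow\OO_{Z_\alpha}(-\rho,\rho-\alpha)\twoheadrightarrow\OO_{Y_\alpha}(-\rho,\rho-\alpha).
\end{gather*}
\item[(B2)] (\cite[Section 2, Theorem 2.2.1]{BR}.) Let $s_{\beta_1}\cdots s_{\beta_n}$ be a reduced expression. After forgetting equivariance, the kernel of $T_{\beta_1}\cdots T_{\beta_n}$ is the structure sheaf of a Cohen--Macaulay closed subscheme of $\tN\times_{\mathfrak g}\tN$ of pure dimension $2\dim\fu$.
\end{itemize}

Let $K_\alpha$ be the functor with kernel $\OO_{Y_\alpha}(-\rho,\rho-\alpha)$. By (B1) there are triangles
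\begin{equation}\label{eq:skein}
K_\alpha F\to T_\alpha F\to F,\qquad F\to T_\alpha^{-1}F\to K_\alpha F .
\end{equation}
Evaluating the first sequence on $\OO(\nu)$, and the second after untwisting it, gives triangles
\begin{gather}
k[\fu_\alpha]\otimes D_\alpha(\nu-\rho)\otimes(\rho-\alpha)\to T_\alpha\OO(\nu)\to\OO(\nu),\label{eq:T1}\\
\OO(\nu+\alpha)\to T_\alpha\OO(\nu)\to k[\fu_\alpha]\otimes D_\alpha(\nu).\label{eq:T2}
\end{gather}

\begin{lem}\label{lem:CM}
If $s_{\beta_1}\cdots s_{\beta_n}$ is reduced, then $T_{\beta_1}\cdots T_{\beta_n}\OO(\mu)\in\sD^{\rm orb}$.
\end{lem}

\begin{proof}
The Steinberg variety $\tN\times_{\mathfrak g}\tN$ has pure dimension $2\dim\fu$. Its components are indexed by $W$, and under either projection they map onto the varieties $G\times^BV_y$. By (B2), our object is the derived direct image of a sheaf whose associated points are generic points of some of these components. The associated points of the direct image of a sheaf are images of associated points of that sheaf.
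\end{proof}

\subsection{The Objects $\nabla(A,\mu)$}
Let $W_a=W\ltimes\mathbb Z\Phi$ act on $\mathbb E$, with reflecting hyperplanes $\langle x,\gamma^\vee\rangle=n$ for $\gamma\in\Phi^+$ and $n\in\mathbb Z$. Alcoves are taken for this arrangement, and $A_0$ is the fundamental alcove. Write $W_c$ for the stabilizer of $c\in\mathbb E$ in $W_a$.

For weights $\nu$ and $\mu$, write $\nu\preceq_c\mu$ if $\nu-\mu\in\mathbb Z\Phi$ and $\nu-c\in\conv(W(\mu-c))$. In that case
\begin{equation}\label{eq:norm}
|\nu-c|\le|\mu-c|,\quad\text{with equality if and only if }\nu\in W_c\mu .
\end{equation}
For an alcove $A$, write $\nu\preceq_A\mu$ if $\nu\preceq_c\mu$ for all $c\in A$, and hence for all $c\in\overline A$. By \eqref{eq:norm} this is a partial order, and only finitely many weights lie below a given one.

Say that $F\in\sD$ has \emph{type $(A,\mu)$} if the following two conditions hold.
\begin{itemize}
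\item[(N1)] $L_\mu(F)$ is one-dimensional and lies in cohomological degree $0$, and $L_\nu(F)=0$ unless $\nu\preceq_A\mu$.
\item[(N2)] $\Hom^\bullet(\OO(\nu),F)=0$ unless $\nu\succeq_A\mu$.
\end{itemize}
For such an $F$, Lemma \ref{lem:tri}(b) shows that $\mu$ is the only $\le$-minimal weight with $L_\mu(F)\neq0$. This gives a third property.
\begin{itemize}
\item[(N3)] $L_\nu(F)$ and $\Hom^\bullet(\OO(\nu),F)$ vanish unless $\nu\ge\mu$, and $\Hom^\bullet(\OO(\mu),F)$ is $k$ in degree $0$.
\end{itemize}
In particular there is a morphism $\OO(\mu)\to F$ whose cone is built from the $\OO(\nu)$ with $\nu\ne\mu$ and $L_\nu(F)\neq0$. If $F'$ satisfies $\Hom^\bullet(\OO(\nu),F')=0$ for all these $\nu$, then
\begin{equation}\label{eq:hom}
\Hom^\bullet(F,F')\cong\Hom^\bullet(\OO(\mu),F').
\end{equation}
Taking $F'=F$ gives $\Hom^\bullet(F,F)=k$.

Now let $F$ and $F'$ have types $(A,\mu)$ and $(A',\mu)$, and suppose that the hypothesis of \eqref{eq:hom} holds for both $(F,F')$ and $(F',F)$. Then there are morphisms in both directions compatible with the morphisms from $\OO(\mu)$, and they are mutually inverse. So $F\cong F'$. In particular an object of type $(A,\mu)$ is unique if it exists.

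\begin{lem}\label{lem:braid}
Let $\alpha\in\Delta$ and $s=s_\alpha$. Suppose that $-1<\langle c,\alpha^\vee\rangle<0$ for $c\in A$. If $F$ has type $(A,\mu)$, then $T_\alpha F$ has type $(sA,s\mu)$.
\end{lem}

\begin{proof}
We first check that $T_\alpha\OO(\nu)$ satisfies (N1) for $(sA,s\nu)$. Put $n=\langle\nu,\alpha^\vee\rangle$. Use \eqref{eq:T1} if $n\ge0$ and \eqref{eq:T2} if $n<0$, together with the resolution $\OO(\alpha)\to\OO(0)$ of $k[\fu_\alpha]$. We find that $L_{s\nu}(T_\alpha\OO(\nu))$ is $k$ in degree $0$. We also find that $L_\xi(T_\alpha\OO(\nu))\ne0$ only if $\xi\in\nu+\mathbb Z\alpha$ and $j=\langle\xi,\alpha^\vee\rangle$ satisfies
\[ -n\le j\le n\quad(n\ge0),\qquad n+2\le j\le-n\quad(n<0).\]
For $c\in A$ and $t=\langle c,\alpha^\vee\rangle$, both cases give $|j+t|\le|n-t|$. So $\xi-sc$ lies on the segment from $\nu-c$ to $s\nu-sc$, and $\xi\preceq_{sA}s\nu$.

By Lemma \ref{lem:tri}(a), $T_\alpha F$ therefore satisfies (N1). By Lemma \ref{lem:tri}(c), $\OO(s\nu)$ lies in the subcategory generated by the $T_\alpha\OO(\xi)$ with $\xi\preceq_A\nu$. If $\Hom^\bullet(\OO(s\nu),T_\alpha F)\ne0$, then $\Hom^\bullet(\OO(\xi),F)\neq0$ for some such $\xi$. Hence $\nu\succeq_A\xi\succeq_A\mu$, which gives (N2).
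\end{proof}

\begin{prop}\label{prop:exist}
For every $A$ and $\mu$ there is an object $\nabla(A,\mu)$ of type $(A,\mu)$. If $\mu-A$ lies in the dominant chamber, it is $\OO(\mu)$.
\end{prop}

\begin{proof}
If $\mu-c$ is dominant and $\nu-\mu\in\mathbb N\Phi^+$, then $\mu-c\le(\nu-c)^+$. This proves the second statement.

In general, $\mu-A$ lies in the image of the dominant chamber under some $u\in W$, and we use induction on $\ell(u)$. Choose $\alpha\in\Delta$ with $s_\alpha u<u$. Tensoring with a character $\xi$ changes the type $(A,\mu)$ to $(A+\xi,\mu+\xi)$. So we may assume that $0<\langle c,\alpha^\vee\rangle<1$ on $A$. Then $T_\alpha\nabla(s_\alpha A,s_\alpha\mu)$ has the required type by Lemma \ref{lem:braid}.
\end{proof}

\subsection{Wall Crossing}

\begin{lem}\label{lem:wall}
Let $A^-$ and $A^+$ be adjacent alcoves separated by the hyperplane $\langle x,\gamma^\vee\rangle=n$, where $\gamma\in\Phi^+$ and $A^+$ is on the upper side. Let $\mu$ be a weight with $\langle\mu,\gamma^\vee\rangle\ge n$, and let $\mu'$ be its mirror image.
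\begin{itemize}
\item[(a)] $\nabla(A^-,\mu)\cong\nabla(A^+,\mu)$. Denote this object by $F$.
\item[(b)] If $\mu'\ne\mu$, there are an object $K$ and triangles
\[ F\to\nabla(A^-,\mu')\to K,\qquad K\to\nabla(A^+,\mu')\to F .\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $c$ be an interior point of the common face. Suppose that $L_\nu(\nabla(A^\pm,\mu))$ and $\Hom^\bullet(\OO(\nu),\nabla(A^\mp,\mu))$ are both nonzero. Then $\nu\preceq_c\mu\preceq_c\nu$, so $\nu\in W_c\mu=\{\mu,\mu'\}$. Since $\nu\ge\mu$ by (N3), we get $\nu=\mu$. Thus \eqref{eq:hom} applies in both directions.

(b) We use induction on the height of $\gamma$. If $\gamma$ is simple, translate so that $n=0$. By Lemma \ref{lem:braid} and (a), $\nabla(A^+,\mu')\cong T_\gamma F$ and $\nabla(A^-,\mu')\cong T_\gamma^{-1}F$. Now use \eqref{eq:skein}.

Otherwise choose $\alpha\in\Delta$ such that $s_\alpha\gamma$ is a positive root of smaller height. Translate so that $0<\langle c,\alpha^\vee\rangle<1$ on both alcoves. Then apply $T_\alpha$ to the triangles for $s_\alpha A^\pm$ and $s_\alpha\mu$.
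\end{proof}

\begin{prop}\label{prop:sheaf}
Every $\nabla(A,\mu)$ is concentrated in degree $0$ and is an orbital module.
\end{prop}

\begin{proof}
We first show that there is no cohomology in positive degrees. We use induction on the number $r(A,\mu)$ of hyperplanes which have $A$ and $\mu$ strictly on opposite sides. If $\mu\in\overline A$, then crossing hyperplanes through $\mu$ and using Lemma \ref{lem:wall}(a) gives $\nabla(A,\mu)\cong\nabla(\mu-A_0,\mu)=\OO(\mu)$.

Otherwise some wall of $A$, with reflection $s$, strictly separates $A$ from $\mu$. Then
\[ r(sA,\mu)=r(A,s\mu)=r(A,\mu)-1 .\]
If $\mu$ is on the upper side, then $\nabla(A,\mu)\cong\nabla(sA,\mu)$. If it is on the lower side, Lemma \ref{lem:wall}(b) shows that $\nabla(A,\mu)$ is an iterated extension of $\nabla(sA,\mu)$, $\nabla(A,s\mu)[1]$ and $\nabla(A,s\mu)$. This completes the induction.

It remains to show that $\nabla(A,\mu)\in\sD^{\rm orb}$. Suppose first that $A=A_0$. For dominant $\mu$, Lemma \ref{lem:wall}(a) gives $\nabla(A_0,\mu)\cong\nabla(-A_0,\mu)=\OO(\mu)$. If $\alpha\in\Delta$ and $\langle\mu,\alpha^\vee\rangle>0$, then
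\[ \nabla(A_0,s_\alpha\mu)\cong T_\alpha\nabla(s_\alpha A_0,\mu)\cong T_\alpha\nabla(A_0,\mu).\]
So every $\nabla(A_0,\mu)$ has the form considered in Lemma \ref{lem:CM}. The claim thus holds for $A_0$, and hence for its translates $A_0+\xi$.

In the notation of Lemma \ref{lem:wall}, $\nabla(A^-,\mu')$ is an iterated extension of $F$, $F[-1]$ and $\nabla(A^+,\mu')$. So if the claim holds for $A^+$ and all weights, it holds for $A^-$ and all weights. Finally, for $\xi$ sufficiently dominant, a general segment from $A$ to $A_0+\xi$ crosses hyperplanes one at a time and always upwards.
\end{proof}

\subsection{An Abelian Subcategory}

\begin{thm}\label{thm:abelian}
Let $c\in\mathbb E$ and let $\Sigma\subset X(T)$ be a $W_c$-orbit. There is a full subcategory $\mathcal A\subseteq\mathcal C$ with the following properties.
\begin{itemize}
\item[(a)] It is closed under kernels, cokernels, extensions and grading shifts.
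\item[(b)] It contains $\nabla(A,\nu)$ whenever $c\in\overline A$ and $\nu\in\Sigma$.
\item[(c)] All of its objects are orbital.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sT$ be the triangulated subcategory of $\sD$ generated by the $\nabla(A,\nu)$, $\nu\in\Sigma$, for an alcove $A$ with $c\in\overline A$. By Lemma \ref{lem:wall} it does not depend on $A$. By (N1), (N2) and \eqref{eq:hom}, these generators form a graded exceptional sequence ordered by $\preceq_A$. Put $\mathcal A=\sT\cap\mathcal C$. Then (b) follows from Proposition \ref{prop:sheaf}.

Let $A^\pm$ be the alcove containing $c\pm\epsilon\rho$ for small $\epsilon>0$. The elements of $\Sigma$ all have the same distance from $c$. So \eqref{eq:norm} gives, for $\xi,\nu\in\Sigma$,
\begin{equation}\label{eq:rho}
\xi\prec_{A^\pm}\nu\ \Longrightarrow\ \pm(\xi-\nu,\rho)>0 .
\end{equation}
We claim that for $\nu,\nu'\in\Sigma$, the space $\Hom^\bullet(\nabla(A^-,\nu),\nabla(A^+,\nu'))$ is $k$ in degree $0$ if $\nu=\nu'$, and is zero otherwise.

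Suppose that $\xi\neq\nu$ and $L_\xi(\nabla(A^-,\nu))\neq0$. Then $\xi\prec_{A^-}\nu$ and $\xi>\nu$, so $\xi\notin\Sigma$ by \eqref{eq:rho}. Hence $|\xi-c|<|\nu-c|=|\nu'-c|$, and $\Hom^\bullet(\OO(\xi),\nabla(A^+,\nu'))=0$. By \eqref{eq:hom}, the space in the claim is $\Hom^\bullet(\OO(\nu),\nabla(A^+,\nu'))$. For $\nu=\nu'$ use (N3). For $\nu\ne\nu'$, nonvanishing would force both $\nu'\prec_{A^+}\nu$ and $\nu'<\nu$, contrary to \eqref{eq:rho}. This proves the claim.

Thus the $\nabla(A^-,\nu)$ form the exceptional sequence dual to the $\nabla(A^+,\nu)$. By \cite[Proposition 4]{Bez} (see also \cite[\S2.3]{MR}), $\sT$ has a bounded t-structure with the following description. The class $\sT^{\le0}$ is generated under extensions and grading shifts by the $\nabla(A^-,\nu)[i]$ with $i\ge0$, and $\sT^{\ge0}$ is generated in the same way by the $\nabla(A^+,\nu)[-i]$ with $i\ge0$.

By Proposition \ref{prop:sheaf}, the inclusion $\sT\subseteq\sD$ is t-exact for the standard t-structure on $\sD$. So its heart is $\mathcal A$, and (a) follows. The same proposition gives $\sT^{\ge0}\subseteq\sD^{\rm orb}$, which proves (c).
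\end{proof}

\section{Support Varieties and Orbital Varieties}

\subsection{Realization}
For $C\in D^b(B)$ put $\bH(C)=H^\bullet(B_1,C)^{(-1)}$. Since $p>h$, we have $\bH(k)=R$ and $\bH(C)\in\mathcal C$ (\cite{AJ}, \cite{FP1}). The simple $B_1$-modules are characters. So for a nonzero finite dimensional $B$-module $M$,
\begin{equation}\label{eq:supp}
\V_{B_1}(M)=\bigcup_{\kappa\in X(T)}\operatorname{supp}\bH(M\otimes\kappa),
\end{equation}
and the terms depend only on $\kappa$ modulo $pX(T)$.

Let $\sE\subseteq D^b(B)$ be the triangulated subcategory generated by the characters $p\mu$. For $C\in D^b(B)$ put $L_\nu(C)=H^\bullet(\fu,C)_{p\nu}$. The assumptions of \ref{sub:tri} hold for $\sE$ with $O(\mu)=p\mu$. The first follows from \eqref{eq:Bcoh}, because $p$ does not divide the order of $X(T)/\mathbb Z\Phi$. For the second, let $p\xi$ be a weight of $\bigwedge^\bullet\fu^*$. Then $|\langle p\xi-\rho,\gamma^\vee\rangle|\le h-1$ for all roots $\gamma$. So $\xi$ is zero or minuscule dominant, and $\xi=0$ because $\xi\in\mathbb Z\Phi$.

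\begin{prop}\label{prop:realize}
For every $A$ and $\mu$ there is an object $\tnabla(A,\mu)\in\sE$ such that
\begin{itemize}
\item[(a)] $\bH(\tnabla(A,\mu))\cong\nabla(A,\mu)$;
\item[(b)] $L_\mu(\tnabla(A,\mu))$ is one-dimensional, and $L_\nu(\tnabla(A,\mu))=0$ unless $\nu\preceq_A\mu$;
\item[(c)] $\Ext^\bullet_B(p\nu,\tnabla(A,\mu))=0$ unless $\nu\succeq_A\mu$.
\end{itemize}
\end{prop}

\begin{proof}
Put $F=\nabla(A,\mu)$. By (N3), its weights lie in $\Gamma=\mu+\mathbb N\Phi^+$.

For $\nu\in\Gamma$, let $Q(\nu)$ be the largest quotient of $\operatorname{Dist}(U)\otimes\nu$ with weights in $\Gamma$. It is a finite dimensional $B$-module. On $B$-modules $M$ with weights in $\Gamma$ it represents the exact functor $M\mapsto M_\nu$. Such modules have injective resolutions with weights in $\Gamma$, so $\Ext_B^{>0}(Q(\nu),M)=0$.

Let $F'$ be a finite sum of grading shifts of modules $R\otimes Q(\nu)$. Let $\widetilde F'\in\sE$ be the corresponding sum of cohomological shifts of the $Q(\nu)^{(1)}$, so that $\bH(\widetilde F')=F'$. If the weights of $\bH(C)$ lie in $\Gamma$, the spectral sequence for $B_1\subset B$ collapses, and we get
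\begin{equation}\label{eq:lift}
\Hom_{D^b(B)}(\widetilde F',C)\cong\Hom_{\mathcal C}(F',\bH(C)).
\end{equation}

The modules $F'$ are projective among objects of $\mathcal C$ with weights in $\Gamma$, and $F$ has a finite resolution
\[ 0\to F_r\to\cdots\to F_0\to F\to0\qquad(r\ge1)\]
by them. Indeed, a high syzygy of $F$ is free over $R$, and so is filtered by shifts of $\OO(\nu)$ with $\nu\in\Gamma$. Each character $\nu\in\Gamma$ has a finite resolution by sums of the modules $Q(\xi)$, because the kernel of $Q(\nu)\to\nu$ has strictly lower weights. Let $\Omega^n$ be the image of $F_n\to F_{n-1}$.

We construct $C_n\in\sE$ for $1\le n\le r$ such that $\bH(C_n)$ is the direct sum of $F$ and a grading shift of $\Omega^{n+1}$. Put $C_0=\widetilde F_0$. Given $C_{n-1}$, use \eqref{eq:lift} to lift the map $F_n\to\Omega^n\to\bH(C_{n-1})$ to a morphism $\widetilde F_n[n-1]\to C_{n-1}$. Let $C_n$ be its cone. Up to a grading shift of the last term, there is an exact sequence
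\[ 0\to F\to\bH(C_n)\to\Omega^{n+1}\to0 .\]
It splits, because $\Hom^1(\Omega^{n+1},F)\cong\Hom^{n+2}(F,F)=0$. The object $\tnabla(A,\mu)=C_r$ satisfies (a). Part (c) follows from (a), (N2) and the spectral sequence for $B_1\subset B$.

For (b), the tower $C_0\to\cdots\to C_r$ gives a spectral sequence converging to $L_\nu(C_r)$. Its first page is the complex $L_\nu(\widetilde F_\bullet)$, whose differentials are induced by the lifts of the maps $F_n\to F_{n-1}$. Both $L_\nu(Q^{(1)})$ and $(k\otimes_R(R\otimes Q))_\nu$ are the weight space $Q_\nu$, in degree $0$. Consider a morphism $f\colon Q^{(1)}\to Q'^{(1)}[j]$. If $j\ne0$, both $L_\nu(f)$ and $k\otimes_R\bH(f)$ vanish for degree reasons. If $j=0$, both come from the same homomorphism $Q\to Q'$. So the first page is $(k\otimes_RF_\bullet)_\nu$ and the second is $L_\nu(F)$. Now (b) follows from (N1).
\end{proof}

\subsection{An Estimate on Alcoves}
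The next lemma is the only place where $p>h^3$ is needed. Put $\|x\|=\max_{\gamma\in\Phi}|\langle x,\gamma^\vee\rangle|$.

\begin{lem}\label{lem:alcove}
\begin{itemize}
\item[(a)] If $0\le\beta,\beta'\le2\rho$, then $\|\beta-\beta'\|\le2h^2$.
\item[(b)] Let $c_0\in\overline A$. There is a vertex $c$ of $A$ such that every $g\in W_a$ with $\|gc_0-c_0\|<2/h$ fixes $c$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $m$ be the largest coefficient of a simple root in $2\rho$. By the tables in \cite{Bo}, $m\le h^2/4$ in types $A_\ell$ and $B_\ell$, and $m\le(h/2-1)(h/2+2)$ in types $C_\ell$ and $D_\ell$. In types $E_6,E_7,E_8,F_4,G_2$ we have $m=42,96,270,42,10$. In every case $m\le h^2/3$. So it suffices to show that $\sum_{\alpha\in\Delta}|\langle\alpha,\gamma^\vee\rangle|\le6$ for each root $\gamma$.

Let $J$ be the set of simple roots which pair positively with $\gamma^\vee$. Let $\delta_1,\dots,\delta_t$ be the sums of the roots in the connected components of $J$. These are pairwise orthogonal roots. Bessel's inequality gives
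\[ \sum_i\langle\delta_i,\gamma^\vee\rangle\langle\gamma,\delta_i^\vee\rangle\le4 .\]
If $\sum_i\langle\delta_i,\gamma^\vee\rangle\ge4$, then equality holds and $\gamma=\frac12\sum_i\delta_i$, which is not in $\mathbb Z\Phi$. So the positive terms $\langle\alpha,\gamma^\vee\rangle$ add up to at most $3$. The same argument for $-\gamma$ handles the negative terms.

(b) Call the functions $\langle x,\gamma^\vee\rangle-n$, with $\gamma\in\Phi$ and $n\in\mathbb Z$, affine roots. Let $a_0,\dots,a_\ell$ be those which define the walls of $A$ and are positive on $A$. Then $\sum_in_ia_i=1$ for positive integers $n_i$ with sum $h$. Choose $i$ with $a_i(c_0)\ge1/h$, and let $c$ be the vertex at which the other $a_j$ vanish.

An affine root $a$ with $a(c)>0$ is a nonnegative integral combination of the $a_j$ which involves $a_i$. So $a(c_0)\ge1/h$, and $a(x)>0$ whenever $\|x-c_0\|<1/h$. It follows that every closed alcove containing such a point $x$ also contains $c$.

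Apply this to the midpoint $x$ of $c_0$ and $gc_0$, and to $g^{-1}x$. We find that a closed alcove containing $x$ contains both $c$ and $gc$. A closed alcove is a fundamental domain for $W_a$, so $gc=c$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $p>h^3$, let $\lambda$ be dominant and let $M=H^0(w,\lambda)$ for some $w\in W$. Then $\bH(M\otimes\kappa)$ is an orbital module for every $\kappa\in X(T)$. In particular, every irreducible component of $\V_{B_1}(M)$ is the closure of an orbital variety.
\end{thm}

\begin{proof}
By \eqref{eq:supp} it suffices to prove the first assertion. Put $C=M\otimes\kappa$ and $c_0=(\kappa+\rho)/p$, and choose an alcove $A$ with $c_0\in\overline A$. For a weight $\mu$ put $\theta(\mu)=p(\mu-c_0)=p\mu-\kappa-\rho$. Define
\begin{align*}
\Xi&=\{\mu\in X(T):\ p\mu\in\lambda+\kappa+\mathbb Z\Phi,\ \ \theta(\mu)^+\le\lambda+\rho\},\\
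\Xi_1&=\{\mu\in\Xi:\ \theta(\mu)^+\ge\lambda-\rho\},\qquad\Xi_0=\Xi\setminus\Xi_1 .
\end{align*}
The set $\Xi$ is finite and lies in one coset of $\mathbb Z\Phi$. If $\nu\preceq_A\mu$, then $\theta(\nu)^+\le\theta(\mu)^+$. So $\Xi$ and $\Xi_0$ are closed downwards for $\preceq_A$.

The weights of $M$ lie in $\lambda+\mathbb Z\Phi$ and in $\conv(W\lambda)$. Inspecting the weights of $\bigwedge^\bullet\fu^*\otimes C$ gives
\begin{equation}\label{eq:upper}
L_\mu(C)=0\quad\text{for }\mu\notin\Xi .
\end{equation}
Suppose that $\Ext^\bullet_B(p\mu,C)=\Ext_B^\bullet(\theta(\mu)+\rho,M)$ is nonzero. Lemma \ref{lem:ext}(a) then gives $\lambda\le(\theta(\mu)+\rho)^+\le\theta(\mu)^++\rho$. Hence
\begin{equation}\label{eq:lower}
\Ext^\bullet_B(p\mu,C)=0\quad\text{for }\mu\in\Xi_0 .
\end{equation}

\emph{Step 1: passage to $\sE$.} Let $\sE_\Xi$ and $\sE_0$ be the triangulated subcategories generated by the characters $p\mu$ with $\mu\in\Xi$ and with $\mu\in\Xi_0$, respectively. As $\sE_\Xi$ is generated by a finite exceptional sequence, there is a triangle $C'\to C\to C''$ with $C'\in\sE_\Xi$ and $\Ext_B^\bullet(p\mu,C'')=0$ for all $\mu\in\Xi$.

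By \eqref{eq:upper}, $L_\mu(C'')=0$ for $\mu\notin\Xi$. A minimal $\mu$ with $L_\mu(C'')\ne0$ would therefore lie in $\Xi$, and this would contradict Lemma \ref{lem:min}. So $L_\mu(C'')=0$ for all $\mu$, and $\bH(C'')=0$ by \eqref{eq:FP}. Thus $\bH(C)\cong\bH(C')$. By \eqref{eq:lower}, $C'$ is right orthogonal to $\sE_0$.

\emph{Step 2: generators.} Let $\sE_1$ be the triangulated subcategory generated by the $\tnabla(A,\mu)$ with $\mu\in\Xi_1$. By Proposition \ref{prop:realize}(b) and Lemma \ref{lem:tri}(c), $\sE_\Xi$ is generated by $\sE_0$ and $\sE_1$. By Proposition \ref{prop:realize}(c), $\sE_1$ is right orthogonal to $\sE_0$.

So there is a triangle $C'_0\to C'\to C'_1$ with $C'_i\in\sE_i$. The object $C'_0$ lies in $\sE_0$ and is right orthogonal to $\sE_0$, so it is zero. Hence $C'\in\sE_1$. In particular we are done if $\Xi_1$ is empty.

\emph{Step 3: $\Xi_1$ lies in one orbit.} Let $c$ be the vertex of $A$ given by Lemma \ref{lem:alcove}(b). For $\mu_1,\mu_2\in\Xi_1$ write
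\[ \theta(\mu_i)=y_i(\lambda+\rho-\beta_i),\qquad y_i\in W,\quad0\le\beta_i\le2\rho .\]
Since $\mu_2-\mu_1\in\mathbb Z\Phi$, the map $g(x)=\mu_2+y_2y_1^{-1}(x-\mu_1)$ belongs to $W_a$. It satisfies $g\mu_1=\mu_2$ and $gc_0-c_0=y_2(\beta_1-\beta_2)/p$. By Lemma \ref{lem:alcove}(a),
\[ \|gc_0-c_0\|\le2h^2/p<2/h .\]
So $g\in W_c$, and $\Xi_1$ is contained in a single $W_c$-orbit $\Sigma$.

\emph{Step 4: conclusion.} Let $\mathcal A$ be the category attached to $c$ and $\Sigma$ by Theorem \ref{thm:abelian}. By part (a) of that theorem and the long exact sequence in cohomology, the objects of $D^b(B)$ which $\bH$ sends into $\mathcal A$ form a triangulated subcategory. By part (b) and Proposition \ref{prop:realize}(a), this subcategory contains the generators of $\sE_1$. Hence $\bH(C)\cong\bH(C')$ lies in $\mathcal A$, and it is orbital by part (c).
\end{proof}

An orbital variety has half the dimension of its orbit \cite[\S10]{Jan2}. This gives the following consequence for the complexity of a Demazure module.

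\begin{cor}
If $p>h^3$, then
\[ \dim\V_{B_1}(H^0(w,\lambda))=\tfrac12\dim G\cdot\V_{B_1}(H^0(w,\lambda)).\]
\end{cor}

The proof of the theorem uses $M$ only through \eqref{eq:upper} and \eqref{eq:lower}, and these conditions are preserved by cones. So the theorem holds for every nonzero module in the triangulated subcategory generated by the $H^0(w,\lambda)$, with $\lambda$ fixed and $w\in W$. The kernel of $H^0(\lambda)\to H^0(w,\lambda)$, for instance, belongs to this subcategory.

The theorem does not extend to tensor products. For $SL(3)$, the module $H^0(s_\alpha,(p-1)\rho)\otimes H^0(s_\beta,(p-1)\rho)$ has support $\fu_\alpha\cap\fu_\beta$, and this line is not the closure of an orbital variety.

\section{A Counterexample for the Root System $G_2$}

\subsection{(Type $G_2$, $p=2$)}
Let $\alpha$ be the short simple root and $\beta$ the long one. For $\gamma\in\Phi^+$, let $X_\gamma\in\fu$ be a Chevalley basis vector of weight $-\gamma$. In good characteristic the closure of an orbital variety need not be a union of orbital varieties \cite{Mel}. Here we find a support variety with a component which is not orbital.

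\begin{prop}\label{prop:G2}
Let $G$ be of type $G_2$, let $p=2$, and let $\omega_\beta$ be the fundamental weight corresponding to $\beta$. Then
\[ V=kX_{2\alpha+\beta}\oplus kX_{3\alpha+\beta}\oplus kX_{3\alpha+2\beta}\]
is an irreducible component of $\V_{B_1}(H^0(s_\beta,\omega_\beta))$, and it is not the closure of an orbital variety.
\end{prop}

\begin{proof}
The module $H^0(s_\beta,\omega_\beta)$ has dimension $2$. The element $X_\beta$ acts on it nontrivially and $\fu_\beta$ acts by zero. So its support variety is $\{x\in\fu_\beta:x^{[2]}=0\}$.

Up to order, the only nonzero brackets of root vectors of $\fu_\beta$ over $\mathbb Z$ are
\begin{gather*}
[X_\alpha,X_{\alpha+\beta}]=\pm2X_{2\alpha+\beta},\qquad[X_\alpha,X_{2\alpha+\beta}]=\pm3X_{3\alpha+\beta},\\
[X_{\alpha+\beta},X_{2\alpha+\beta}]=\pm3X_{3\alpha+2\beta}.
\end{gather*}
Let $x=aX_\alpha+bX_{\alpha+\beta}+cX_{2\alpha+\beta}+dX_{3\alpha+\beta}+eX_{3\alpha+2\beta}$. Jacobson's formula gives
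\[ x^{[2]}=ac\,X_{3\alpha+\beta}+bc\,X_{3\alpha+2\beta}.\]
So the support variety has the two components $\{c=0\}$ and $V=\{a=b=0\}$.

Suppose that $V=\overline Y$, where $Y$ is an irreducible component of the intersection of $\fu$ with a $G$-orbit. Since $V\subseteq\fu_\alpha$, the irreducible set $P_\alpha\cdot Y$ lies in the same intersection, and so it equals $Y$. Thus $V$ is $P_\alpha$-stable. But $s_\alpha(2\alpha+\beta)=\alpha+\beta$ and $X_{\alpha+\beta}\notin V$, a contradiction.
\end{proof}

\begin{thebibliography}{ABG}

\bibitem[AJ]{AJ} H.~H. Andersen, J.~C. Jantzen, Cohomology of induced representations for algebraic groups, \emph{Math. Ann.} \textbf{269} (1984), 487--525.

\bibitem[AR]{AR} P.~N. Achar, S. Riche, Reductive groups, the loop Grassmannian, and the Springer resolution, \emph{Invent. Math.} \textbf{214} (2018), 289--436.

\bibitem[ARd]{ARd} P.~N. Achar, L. Rider, The affine Grassmannian and the Springer resolution in positive characteristic, \emph{Compos. Math.} \textbf{152} (2016); arXiv:1408.7050.

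\bibitem[ABG]{ABG} S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, Quantum groups, the loop Grassmannian, and the Springer resolution, \emph{J. Amer. Math. Soc.} \textbf{17} (2004), 595--678.

\bibitem[BKS]{BKS} D. Benson, H. Krause, S. Schwede, Realizability of modules over Tate cohomology, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 3621--3668.

\bibitem[Bez]{Bez} R. Bezrukavnikov, Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves, \emph{Invent. Math.} \textbf{166} (2006), 327--357.

\bibitem[BM]{BM} R. Bezrukavnikov, I. Mirkovi\'c, Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution, \emph{Ann. of Math.} \textbf{178} (2013), 835--919.

\bibitem[BR]{BR} R. Bezrukavnikov, S. Riche, Affine braid group actions on derived categories of Springer resolutions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{45} (2012), 535--599; arXiv:1101.3702.

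\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[FP1]{FP1} E.~M. Friedlander, B.~J. Parshall, Cohomology of Lie algebras and algebraic groups, \emph{Amer. J. Math.} \textbf{108} (1986), 235--253.

\bibitem[FP2]{FP2} E.~M. Friedlander, B.~J. Parshall, Support varieties for restricted Lie algebras, \emph{Invent. Math.} \textbf{86} (1986), 553--562.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Jan2]{Jan2} J.~C. Jantzen, Nilpotent orbits in representation theory, in \emph{Lie Theory}, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[JN]{JN} B.~F. Jones, D.~K. Nakano, On the support varieties of Demazure modules, arXiv:1002.0829.

\bibitem[Jo]{Jo} A. Joseph, On the variety of a highest weight module, \emph{J. Algebra} \textbf{88} (1984), 238--278.

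\bibitem[MR]{MR} C. Mautner, S. Riche, On the exotic t-structure in positive characteristic, \emph{Int. Math. Res. Not.} (2016); arXiv:1412.6818.

\bibitem[Mel]{Mel} A. Melnikov, On varieties in an orbital variety closure in semisimple Lie algebras, \emph{J. Algebra} \textbf{295} (2006), 44--50.

\bibitem[NPV]{NPV} D.~K. Nakano, B.~J. Parshall, D.~C. Vella, Support varieties for algebraic groups, \emph{J. Reine Angew. Math.} \textbf{547} (2002), 15--49.

\bibitem[Po]{Po} P. Polo, Vari\'et\'es de Schubert et excellentes filtrations, \emph{Ast\'erisque} \textbf{173--174} (1989), 281--311.

\bibitem[St]{St} R. Steinberg, On the desingularization of the unipotent variety, \emph{Invent. Math.} \textbf{36} (1976), 209--224.

\bibitem[UGA]{UGA} University of Georgia VIGRE Algebra Group, Support varieties for Weyl modules over bad primes, \emph{J. Algebra} \textbf{312} (2007), 602--633.

\bibitem[vdK]{vdK} W. van der Kallen, Longest weight vectors and excellent filtrations, \emph{Math. Z.} \textbf{201} (1989), 19--31.

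\end{thebibliography}

\end{document}
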